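# The scaling laws of covert communication over multiple-access and quantum channels

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much information can be sent covertly in $n$ channel uses, with no non-degeneracy assumption, in two settings: classical multiple-access channels, and finite-dimensional quantum channels with one sender and arbitrarily entangled codewords. In both, the optimum is either $O(\log n)$ or $\Theta(n^\gamma\log^b n)$, with $\gamma$ rational and $b\in\{0,1\}$. Every rational $\gamma\in(0,1]$ occurs in the first setting, and every rational $\gamma\in[\frac12,1]$ in the second. For multiple-access channels we also find the leading constant, with or without a common key. For quantum channels we give a necessary and sufficient condition for the square-root law. The conjectured square-root law for entangled codewords holds whenever the silent input is pure and the warden's channel is injective, under the usual support conditions. In general it fails, already for a qutrit. Entangled codewords can increase a single sender's covert capacity, but never its order of growth.

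## 1. Introduction

### 1.1 Previous results

Bash, Goeckel and Towsley [1] showed that $n$ uses of a Gaussian channel carry $\Theta(\sqrt n)$ bits undetected by a warden. The constant in this *square-root law* was found for discrete channels by Wang, Wornell and Zheng [2] and Bloch [3]. It was found for classical-quantum channels with finite input alphabets by Wang [4] and Bullock et al. [5]. The only orders of growth in these models are $1$, $\sqrt n$, $\sqrt n\log n$ and $n$. The scope of the law remained open in two directions.

**Several senders.** Arumugam and Bloch [6] found the covert capacity region of the binary-input multiple-access channel under non-degeneracy assumptions. They noted that the law can fail when the senders' signals cancel to first order at the warden, suggested the order $n^{2/3}$, and excluded this case. They also asked for the region when the senders share a common key. Conditions for linear growth are studied in [7].

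**Entangled codewords.** The converse for general quantum channels has been open since the 2016 version of [5]. Its current version conjectures that "the square root scaling indeed holds for all non-trivial quantum channels", and asks whether entangled codewords help. Such converses were known for special channels, notably bosonic ones [8]. Bounding by the entanglement-assisted capacity does not suffice, since assistance gives $\sqrt n\log n$ even for depolarizing channels [9].

### 1.2 Model

Hilbert spaces are finite-dimensional and logarithms are natural. A memoryless channel takes the input $A=A_1\otimes\dots\otimes A_K$ of $K$ senders to a receiver $B$ and a warden $W$. Its two marginals are $\mathcal N$ and $\mathcal W$. When the senders are silent, the input is a fixed product state $\rho_0$. Put
$$\sigma=\mathcal N(\rho_0),\qquad \omega=\mathcal W(\rho_0).$$

Sender $k$ has a uniform message in $\{1,\dots,M_k\}$ and a key shared with the receiver. In the *common-key model* there is one more key, known to all senders and the receiver. Keys are arbitrary finite random variables, and all keys and messages are independent. Sender $k$ transmits a state on $A_k^{\otimes n}$ determined by her message and keys.

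Fix $\varepsilon\in(0,1)$ and $\delta>0$. A code must have average error probability at most $\varepsilon$, and its average input $\bar\rho$ must satisfy
$$D\big(\mathcal W^{\otimes n}(\bar\rho)\,\|\,\omega^{\otimes n}\big)\le\delta .\tag{1}$$

A *product code* is one whose codewords are tensor products over the $n$ uses. If the inputs are classical, product codes lose nothing, because any randomness in the inputs can be put into the keys.

Given nonnegative weights, number the senders so that $w_1\ge\dots\ge w_K\ge w_{K+1}=0$. Let $R_w^{\rm prod}(n)$ be the largest value of $\sum_k w_k\log M_k$ over product codes. For $K=1$ we take $w_1=1$, drop the subscript, and let $R(n)$ be the largest $\log M_1$ over **all** codes.

An *ensemble* consists of a finite random variable $U$, finite labels $X_1,\dots,X_K$ that are independent given $U$, and states $\rho_k(U,X_k)$ on $A_k$. The variable $U$ is constant unless there is a common key. The *cost* of an ensemble is $D(\mathcal W(\bar\rho)\|\omega)$, where $\bar\rho$ is its average input. Its *value* is
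$$I_w=\sum_k w_k\,I(X_k;B\mid X_{>k},U)=\sum_k(w_k-w_{k+1})\,I(X_{\le k};B\mid X_{>k},U).\tag{2}$$
Let $f_w(t)$ be the supremum of $I_w$ over ensembles of cost at most $t$. Let $F_w$ be the least concave majorant of $f_w$ on $[0,\infty)$.

### 1.3 Results

**Theorem 1 (any number of senders).** For every channel, every $w$ and either key model, one of the following holds as $t\to0$ and $n\to\infty$.

1. $F_w(t)=O(t\log\frac1t)$ and $R_w^{\rm prod}(n)=O(\log n)$.
2. There are a rational $\gamma\in(0,1]$, $b\in\{0,1\}$ and $c>0$ such that $F_w(t)\sim c\,t^{1-\gamma}\log^b\frac1t$ and
$$1-o(1)\le\frac{R_w^{\rm prod}(n)}{c\,\delta^{1-\gamma}\,n^\gamma\log^b n}\le\frac{1+o(1)}{1-\varepsilon}.$$

In case 2, $b=0$ if every output state of $\mathcal N$ is invertible.

This covers all codes for every classical multiple-access channel, including the channels excluded in [6].

Now let $K=1$. Condition (1) confines every input system to the subspace of vectors $\psi$ with $\operatorname{supp}\mathcal W(|\psi\rangle\langle\psi|)\subseteq\operatorname{supp}\omega$. Restricting $A$ to this subspace and $W$ to $\operatorname{supp}\omega$, we may assume that $\omega$ is invertible. If $\mathcal N$ is then constant, $R(n)=O(1)$. The next theorem therefore covers every remaining channel.

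**Theorem 2 (one sender, entangled codewords).** Let $\omega$ be invertible and $\mathcal N$ non-constant. Then
$$R(n)=\Theta(R^{\rm prod}(n))=\Theta(n^\gamma\log^b n),\qquad \gamma\in\mathbb Q\cap[\tfrac12,1],\quad b\in\{0,1\}.$$
The order is unchanged if (1) is replaced by $\frac12\|\mathcal W^{\otimes n}(\bar\rho)-\omega^{\otimes n}\|_1\le\delta$, provided $\varepsilon+\delta<1$.

Call a Hermitian operator $T$ on $W$ a *radiometer* if $\operatorname{tr}T\omega=0$ and, for every state $\rho$,
$$\operatorname{tr}T\mathcal W(\rho)\ge0,\quad\text{with equality only if }\mathcal N(\rho)=\sigma .$$
A radiometer exists whenever $\rho_0$ is pure and $\mathcal W$ is injective as a linear map: solve $\mathcal W^\dagger(T)=1-\rho_0$. Injectivity is generic when $\dim W\ge\dim A$. A related condition appears in work on covert sensing [10].

For Hermitian $Y,Y'$ put $\langle Y,Y'\rangle_\omega=\frac{d}{dx}\operatorname{tr}Y'\log(\omega+xY)\big|_{x=0}$. This is the Kubo–Mori inner product. For traceless $Y$ it satisfies $D(\omega+Y\|\omega)=\frac12\|Y\|_\omega^2+O(\|Y\|^3)$. For a state $\rho$ on $A^{\otimes m}$ with marginals $\rho_j$, define
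$$a(\rho)=D(\mathcal N^{\otimes m}(\rho)\|\sigma^{\otimes m}),\qquad v(\rho)=\sum_j(\mathcal W(\rho_j)-\omega).$$

**Theorem 3 (the square-root law).** In the setting of Theorem 2:

(a) $\gamma=\frac12$ if and only if a radiometer exists. In that case $b=0$ if and only if $\operatorname{supp}\mathcal N(\rho)\subseteq\operatorname{supp}\sigma$ for all $\rho$.

(b) Suppose $(\gamma,b)=(\frac12,0)$. Let $L$ be the least constant with $a(\rho)\le L\|v(\rho)\|_\omega$ for all $m$ and $\rho$. Then $L<\infty$, and under (1),
$$1-o(1)\le\frac{R(n)}{L\sqrt{2\delta n}}\le\frac{1+o(1)}{1-\varepsilon}.$$
The same holds for $R^{\rm prod}$ with the constant $L^{\rm prod}$ defined using product states only.

(c) There is a channel with $L>L^{\rm prod}$.

**Theorem 4 (all exponents occur).** Let $b\in\{0,1\}$.

(a) For every rational $\gamma\in[\frac12,1)$, some one-sender quantum channel has $R(n)=\Theta(n^\gamma\log^bn)$. In this channel $\rho_0$ is pure and is the only state with $\mathcal W(\rho)=\omega$. If $b=0$, all outputs of $\mathcal N$ and $\mathcal W$ are invertible. The order $n^{3/4}$ occurs with $\dim A=3$.

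(b) For every rational $\gamma\in(0,1)$, some classical binary-input multiple-access channel with independent keys has optimal total message length $\Theta(n^\gamma\log^bn)$.

Thus the conditions that give the square-root law for finite input alphabets [5] do not suffice for general quantum channels. The exact replacement is the radiometer condition. Section 7 gives a converse for several senders with entangled codewords, and answers the common-key question of [6] for keys of unrestricted length.

### 1.4 Conventions

The constants $c,C$ and those implicit in $\lesssim$ and $\asymp$ may depend on the channel, $w$, $\varepsilon$ and $\delta$. For a one-site operator $G$, write $\hat G=\sum_{j=1}^nG_j$. We freely use data processing, the inequalities of Fano, Pinsker and Fannes, and the gentle measurement lemma [11]. For states $\tau$ supported in $\operatorname{supp}\omega$,
$$D(\tau\|\omega)\asymp\|\tau-\omega\|_1^2.\tag{3}$$
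By subadditivity of entropy and Pinsker's inequality, (1) implies
$$\sum_jD(\mathcal W(\bar\rho_j)\|\omega)\le\delta,\qquad\sum_j\|\mathcal W(\bar\rho_j)-\omega\|_1\le\sqrt{2\delta n}.\tag{4}$$

## 2. An inequality for entangled inputs

All our converses for entangled codewords rest on the following bound. Its constant depends on neither $n$ nor $G$. The proof uses an orthogonal expansion, in the spirit of Bonami's inequality and the second-moment method.

**Theorem 5.** Let $\mathcal N$ be a channel with input dimension $d$, and let $\sigma$ be a state with least eigenvalue $\lambda>0$. Suppose that $G$ is Hermitian and $\|\mathcal N(\rho)-\sigma\|_1^2\le\operatorname{tr}G\rho$ for all states $\rho$ on $A$. Then every state $\rho$ on $A^{\otimes n}$ satisfies
$$D(\mathcal N^{\otimes n}(\rho)\|\sigma^{\otimes n})\le\frac{4d^2}{\lambda}\operatorname{tr}\hat G\rho .$$

*Proof.* Let $|x\rangle$ be an eigenbasis of $G$, with eigenvalues $g_x\ge0$. Define
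$$\Delta(Y)=\mathcal N(Y)-(\operatorname{tr}Y)\sigma,\qquad\Delta_{xy}=\Delta(|x\rangle\langle y|).$$
For $x\ne y$ we have $|x\rangle\langle y|=\frac12\sum_{k=0}^3i^k|\psi_k\rangle\langle\psi_k|$, where $|\psi_k\rangle=(|x\rangle+i^k|y\rangle)/\sqrt2$. Hence $\|\Delta_{xy}\|_1^2\le2(g_x+g_y)$. This also holds for $x=y$.

Use the inner product $(Y,Y')=\operatorname{tr}(Y^\dagger\sigma^{-1/2}Y'\sigma^{-1/2})$ and its tensor powers, with norm $|\cdot|$. Since $|Y|^2\le\|Y\|_1^2/\lambda$, setting $\kappa=2d^2/\lambda$ gives
$$d^2|\Delta_{xy}|^2\le\kappa(g_x+g_y).$$

Let $\rho_S$ be the marginal of $\rho$ on $S\subseteq\{1,\dots,n\}$. Then
$$\mathcal N^{\otimes n}(\rho)=\sum_S\Delta^{\otimes S}(\rho_S)\otimes\sigma^{\otimes S^c}.\tag{5}$$
The summands are orthogonal, because $(\sigma,Y)=\operatorname{tr}Y$ and $\Delta$ has traceless values. Also $|\sigma|=1$.

Let $\mathbf x,\mathbf y$ be independent outcomes of measuring $\rho$ in the product basis. Positivity of $\rho_S$ gives $|\langle x|\rho_S|y\rangle|^2\le\Pr(\mathbf x_S=x)\Pr(\mathbf y_S=y)$. Expand $\rho_S$ into its $d^{2|S|}$ matrix entries and apply the Cauchy–Schwarz inequality:
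$$|\Delta^{\otimes S}(\rho_S)|^2\le\mathbb E\prod_{j\in S}d^2|\Delta_{\mathbf x_j\mathbf y_j}|^2 .$$
Summing over $S$,
$$|\mathcal N^{\otimes n}(\rho)|^2\le\mathbb E\prod_j\big(1+\kappa(g_{\mathbf x_j}+g_{\mathbf y_j})\big)\le\big(\operatorname{tr}\rho e^{\kappa\hat G}\big)^2 .$$
The logarithm of the left side is the sandwiched Rényi divergence of order 2, which dominates the relative entropy [12]. So for every $n$ and $\rho$,
$$D(\mathcal N^{\otimes n}(\rho)\|\sigma^{\otimes n})\le2\log\operatorname{tr}\rho e^{\kappa\hat G}.\tag{6}$$

It remains to replace the exponential moment by the mean $E=\operatorname{tr}\hat G\rho$. Project $\rho^{\otimes m}$ onto the spectral subspace $\sum_{j\le nm}G_j\le mE+m^{2/3}$ and normalize. By Chebyshev's inequality and gentle measurement, this changes the state by $o(1)$ in trace norm as $m\to\infty$. By Fannes' inequality and $\|\log\sigma^{\otimes nm}\|=O(m)$, it changes the output divergence by $o(m)$. Applying (6) to the projected state gives
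$$m\,D(\mathcal N^{\otimes n}(\rho)\|\sigma^{\otimes n})-o(m)\le2\kappa(mE+m^{2/3}).$$
Divide by $m$ and let $m\to\infty$. ∎

To allow singular $\sigma$, let $\Pi$ project onto $B_0=\operatorname{supp}\sigma$, and put
$$\Lambda=\mathcal N^\dagger(1-\Pi),\qquad e_n(\rho)=\|\mathcal N(\rho)-\sigma\|_1^2+(\log n)\operatorname{tr}\Lambda\rho .$$

**Lemma 6.** Let $n\ge3$, and suppose $e_n(\rho)\le\operatorname{tr}G\rho$ for all states $\rho$ on $A$. Then any random state on $A^{\otimes n}$, with finite label $X$ and average $\bar\rho$, satisfies
$$I(X;B^n)\le C(1+\operatorname{tr}\hat G\bar\rho),$$
where $C$ depends only on $\mathcal N$ and $\sigma$.

*Proof.* Let $B_1=\mathbb C|*\rangle\oplus B_0^\perp$ and fix a unit vector $\psi_0\in B_0$. Embed $B$ isometrically in $B_0\otimes B_1$ by
$$\psi\mapsto\Pi\psi\otimes|*\rangle+\psi_0\otimes(1-\Pi)\psi .$$
Then $I(X;B^n)\le I(X;B_0^n)+2\sum_jS(B_{1,j})$, where $S$ is the entropy.

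The induced map $B\to B_0$ fixes $\sigma$ and contracts trace distance. So Theorem 5 applies to the channel $A\to B_0$. Since $I(X;B_0^n)$ is at most the mean divergence of the outputs from $\sigma^{\otimes n}$, it is $O(\operatorname{tr}\hat G\bar\rho)$.

Let $\ell_j=\operatorname{tr}\Lambda\bar\rho_j$, and let $h_2$ be the binary entropy. Then $S(B_{1,j})\le h_2(\ell_j)+\ell_j\log\dim B$. Comparison with the Bernoulli$(1/n)$ law gives $h_2(\ell_j)\le\ell_j\log n+2/n$. Finally, $\ell_j\log n\le\operatorname{tr}G\bar\rho_j$. ∎

## 3. Proof of Theorem 1

### 3.1 A finite description of ensembles

Fix a value of $U$ and the ensembles of all senders except $k$. Among laws of $X_k$ with a given average input state, the last expression in (2) is affine. By Carathéodory's theorem, $X_k$ therefore needs at most $(\dim A_k)^2+1$ values. Both $I_w$ and $\bar\rho$ are affine in the law of $U$, so $U$ needs at most $(\dim A)^2+1$ values. We use only ensembles of these sizes.

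Fix $k$. Let $\tau=\sum_i r_i|e_i\rangle\langle e_i|$ be the receiver's state given $(u,x_k,x_{>k})$. Let $\tau'=\sum_js_j|e'_j\rangle\langle e'_j|$ be his state given $(u,x_{>k})$. Following Nussbaum and Szkoła [13], attach to each index $(u,x_k,x_{>k},i,j)$ the numbers
$$r=r_i,\qquad s=s_j,\qquad\pi=\Pr(u,x_k,x_{>k})\,|\langle e_i|e'_j\rangle|^2 .$$
The number of indices is bounded, and $\sum\pi r=\sum\pi s=1$. With $\varphi(r,s)=r\log(r/s)-r+s\ge0$,
$$I(X_k;B\mid X_{>k},U)=\sum\pi\,\varphi(r,s),\qquad \pi r\le s.\tag{7}$$
The last inequality follows from $\Pr(x_k\mid u)\,\tau\le\tau'$.

### 3.2 Coding

**Lemma 7.** For large $n$,
$$\Big(1-\frac3{\log n}\Big)nF_w(\delta/n)-O(\log^3n)\le R_w^{\rm prod}(n)\le\frac{nF_w(\delta/n)+O(1)}{1-\varepsilon}.$$

*Proof. Converse.* Let $X_k$ be sender $k$'s message and private key, and let $U$ be the common key. Each channel use then defines an ensemble. Given all the labels, the output is a product state. Fano's inequality and subadditivity of entropy give
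$$(1-\varepsilon)\sum_{i\le k}\log M_i-\log2\le\sum_jI(X_{\le k};B_j\mid X_{>k},U).$$
Multiply by $w_k-w_{k+1}$ and sum over $k$. Then use (2), (4), and the fact that $F_w$ is concave and nondecreasing.

*Achievability.* Some mixture of two ensembles has mean cost at most $\delta/n$ and mean value at least $F_w(\delta/n)-1/n$. Divide the $n$ uses between them in these proportions, rounding in favour of the cheaper one. The total cost is at most $\delta$, and the total value is at least $nF_w(\delta/n)-O(1)$.

Draw $U$ independently at each use, and let this sequence be the common key. Sender $k$'s key lists an independent sample of $X_k$ for every message, channel use and possible value of $U$. She sends the corresponding states. Averaged over the keys, the warden's state is a product over uses, so (1) holds.

Decode in the order $K,K-1,\dots,1$. Condition on $U^n$ and on the true codewords of the senders after $k$, and average over the codebooks of the senders before $k$. Hayashi's random-coding bound [14] says that, for $0<\theta<1$, sender $k$ can be decoded with mean error at most
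$$C_0M_k^\theta\prod_{j=1}^n\mathbb E\operatorname{tr}\big(\tau_j^{1-\theta}{\tau'_j}^{\theta}\big).$$
Here $C_0$ is an absolute constant, and $\tau_j,\tau_j'$ are the states of §3.1 at use $j$.

Each factor equals $\mathbb Ee^{-\theta\xi}$, where $\xi=\log(r/s)$ and each index has probability $\pi r$. Let $I_j=\mathbb E\xi$ be the information in (7), and put $\Psi(z)=e^{-z}-1+z\ge0$. Since $\mathbb Ee^{-\xi}\le1$, we have $\mathbb E\Psi(\xi)\le I_j$. Moreover,
$$\Psi(\theta z)\le\theta^2(1+\max(z,0))\Psi(z).$$
For $z\le0$ this follows from the power series. For $z\ge0$ it follows from $z^2/(2+z)\le\Psi(z)\le z^2/2$.

By (7), each index has probability at most $e^{-\xi}$. So the indices with $\xi>2\log n$ contribute $O(1/n)$ to $\mathbb E\Psi(\theta\xi)$. Taking $\theta=\log^{-2}n$,
$$\mathbb Ee^{-\theta\xi}=1-\theta I_j+\mathbb E\Psi(\theta\xi)\le\exp\big(-\theta(1-3/\log n)I_j+O(1/n)\big).$$
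Choose
$$M_k=\max\Big\{1,\Big\lfloor\exp\Big((1-3/\log n)\sum_jI_j-\log^3n\Big)\Big\rfloor\Big\}.$$
Each stage then has error $O(1/n)$. By gentle measurement, performing the $K$ stages in succession has error $o(1)$. ∎

### 3.3 Asymptotics

We use three standard facts about semialgebraic sets and functions [15].

* First-order definitions, including suprema and closures, preserve semialgebraicity.
* A nonnegative semialgebraic function of $t>0$ is, near $0$, either zero or $\asymp t^\alpha$ with $\alpha$ rational.
* (Łojasiewicz) If $g,h$ are continuous semialgebraic functions on a compact semialgebraic set and $h=0$ implies $g=0$, then $|g|\le C|h|^\theta$ for some $\theta>0$.

**Lemma 8.** Let $(Z_t)_{0<t\le1}$ be an increasing semialgebraic family of nonempty sets. Let $g\ge0$ and $h\ge1$ be semialgebraic with $gh\le1$. Then, near $t=0$, the function
$$\phi(t)=\sup_{Z_t}g\,(1+\log h)$$
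is either zero or $\asymp t^\alpha\log^b\frac1t$, with $\alpha\ge0$ rational and $b\in\{0,1\}$. If $h$ is bounded or $\alpha=0$, then $b=0$.

*Proof.* Let $\mu(t)=\sup_{Z_t}g$. We may assume $\mu(t)\asymp t^\alpha$ on $(0,1]$. Since $x(1+\log\frac1x)$ increases on $[0,1]$,
$$\mu\le\phi\le\mu\,(1+\log(1/\mu)).$$
If $\alpha=0$ or $h$ is bounded, then $\phi\asymp\mu$. Otherwise let $\Gamma\subseteq[0,1]^2$ be the closure of
$$\{(g(z)/\mu(t),\,1/h(z)):z\in Z_t,\ 0<t\le1\}.$$

If $\Gamma$ contains no point $(y,0)$ with $y>0$, then Łojasiewicz's inequality gives $g\le C\mu(t)h^{-\theta}$ on $Z_t$. Hence $\phi\asymp\mu$.

If $\Gamma$ contains such a point, then
$$\beta(t)=\sup\{h(z):z\in Z_t,\ g(z)\ge y\mu(t)/2\}$$
is unbounded. It is semialgebraic, and $\beta\le2/(y\mu)$ shows that it is bounded outside any neighbourhood of $0$. So $\beta(t)\gtrsim t^{-\theta}$ near $0$ for some $\theta>0$. Hence $\phi\asymp\mu\log\frac1t$. ∎

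Let $Z_t$ consist of the ensembles with $\operatorname{supp}\mathcal W(\bar\rho)\subseteq\operatorname{supp}\omega$ and $\|\mathcal W(\bar\rho)-\omega\|_1^2\le t$, together with the spectral decompositions in §3.1. This family is semialgebraic.

For each index with $\pi s>0$, put $g=\pi(\sqrt r-\sqrt s)^2$ and $h=\max(1,r/s)$. For the other indices, which contribute nothing to (7), put $g=0$ and $h=1$. Then $gh\le1$, since for $r>s$ we have $g\le\pi r\le s\le1/h$. Also
$$\pi\varphi(r,s)\asymp g\,(1+\log h),$$
because the ratio is a positive continuous function of $r/s\in[0,\infty]$.

The supremum of a finite sum of nonnegative terms is comparable to the largest of their suprema. So Lemma 8 and (3) show that $f_w$ is either zero near $0$ or $\asymp t^\alpha\log^b\frac1t$. If all outputs of $\mathcal N$ are invertible, then $h$ is bounded and $b=0$.

Recall that $f_w$ is bounded. If it vanishes near $0$ or $\alpha\ge1$, then $F_w=O(t\log\frac1t)$.

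If $\alpha<1$, then $t^\alpha\log^b\frac1t$ is concave and nondecreasing near $0$, so $F_w\asymp f_w$. The function $F_w(t)/(t^\alpha\log^b\frac1t)$ is definable in the real exponential field. That structure is o-minimal [16], so the function is monotone near $0$. It therefore has a limit $c\in(0,\infty)$.

Theorem 1 now follows from Lemma 7, with $\gamma=1-\alpha$. ∎

## 4. Proof of Theorem 2

For $K=1$ a common key adds nothing, so we take $U$ constant. Mixing ensembles shows that $f$ is concave. Hence $F=f$, and $f(Ct)\le Cf(t)$ for $C\ge1$.

Choose a state $\rho$ with $\mathcal N(\rho)\ne\sigma$. Send it with probability $\alpha$, and send $\rho_0$ otherwise. The cost is $O(\alpha^2)$, and the value is at least $\alpha D(\mathcal N(\rho)\|\mathcal N(\bar\rho))$. If $\operatorname{tr}\Lambda\rho>0$, this divergence is $\gtrsim\log\frac1\alpha$. Thus
$$f(t)\gtrsim\sqrt t,\qquad\text{and}\qquad f(t)\gtrsim\sqrt t\log\tfrac1t\ \text{ if }\Lambda\ne0.\tag{8}$$
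Theorem 1 gives $R^{\rm prod}(n)\asymp nf(1/n)\asymp n^\gamma\log^bn$, with $\gamma\ge\frac12$. By Pinsker's inequality the lower bound also holds under the trace-distance constraint.

It remains to show $\log M\lesssim nf(1/n)$ for all codes. If $f(0)>0$, this follows from $\log M=O(n)$. So assume $f(0)=0$.

### 4.1 A dual certificate

**Lemma 9.** For large $n$ there is a Hermitian $T_n$ on $W$, with $\|T_n\|\le2$ and $\operatorname{tr}T_n\omega=0$, such that every state $\rho$ satisfies
$$e_n(\rho)\le Cf(1/n)\big(1+\sqrt n\operatorname{tr}T_n\mathcal W(\rho)\big).\tag{9}$$

*Proof.* Put $\eta(\rho)=\|\mathcal W(\rho)-\omega\|_1$. We first show that every ensemble $(\rho_X)$ with $\eta(\bar\rho)\le n^{-1/2}$ satisfies
$$\mathbb E\,e_n(\rho_X)\le Cf(1/n).\tag{10}$$

*The first term of $e_n$.* Mix the ensemble equally with $\rho_0$, and let $\tau$ be the receiver's average state. The cost is $O(1/n)$. By Pinsker's inequality the value is at least
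$$\tfrac14\mathbb E\|\mathcal N(\rho_X)-\tau\|_1^2+\tfrac14\|\sigma-\tau\|_1^2\ge\tfrac18\mathbb E\|\mathcal N(\rho_X)-\sigma\|_1^2.$$
So the last expectation is $O(f(1/n))$.

*The second term.* Let $\ell=\operatorname{tr}\Lambda\bar\rho$, and assume $\ell>0$. Choose a state $\rho_*$ of maximal rank subject to $\mathcal W(\rho_*)=\omega$, and let $P$ be its support projection. By convexity, every state with $\eta=0$ is supported on $P$.

Every state supported on $P$ occurs with positive weight in some ensemble with average $\rho_*$. Since $f(0)=0$, all these states have the same output under $\mathcal N$. One of them is $\rho_0$, so that output is $\sigma$. Hence $\Lambda P=0$.

Put $\zeta=(1-P)\bar\rho(1-P)$ and $u=\operatorname{tr}\zeta$. Then $\operatorname{tr}\Lambda\zeta=\ell$, so $u>0$. Łojasiewicz's inequality on the set of states gives $u\le C\eta(\bar\rho)^\theta\le Cn^{-\theta/2}$.

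Let $\rho'=(\bar\rho+\rho_*)/2$. Since
$$\zeta\le2\bar\rho+2P\bar\rho P\le2\bar\rho+2P,$$
we have $c\zeta\le\rho'$ for a constant $c>0$. So $\rho'$ is the average of a binary ensemble in which the label $X'=1$ has probability $cu$ and state $\zeta/u$. This ensemble has cost $O(1/n)$.

Let $Y=1$ if the receiver finds his system outside $\operatorname{supp}\sigma$, and $Y=0$ otherwise. Then $\Pr(Y=1)=\ell/2$ and $\Pr(X'=Y=1)=c\ell$. Write $I(X';Y)$ as a sum of four nonnegative terms $\varphi$ and keep one:
$$f(C/n)\ge\varphi(c\ell,\,cu\ell/2)\ge c\ell\big(\log(2/u)-1\big)\gtrsim\ell\log n .$$
This proves (10).

Now take an arbitrary ensemble. Give it weight $1/(1+\sqrt n\,\eta(\bar\rho))$, and give the remaining weight to $\rho_0$. Applying (10) to this mixture gives
$$\mathbb E\,e_n(\rho_X)\le Cf(1/n)\Big(1+\sqrt n\max_{T=T^\dagger,\ \|T\|\le1}\operatorname{tr}T(\mathcal W(\bar\rho)-\omega)\Big).$$
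The pairs $(\mathbb E\,e_n(\rho_X),\bar\rho)$ form a compact convex set. By the minimax theorem, one $T$ works for all ensembles. Take $T_n=T-\operatorname{tr}(T\omega)1$. ∎

Put $H=\mathcal W^\dagger(T_n)$. Lemma 6 with $G=Cf(1/n)(1+\sqrt nH)$ shows that every random input on $A^{\otimes n}$ satisfies
$$I(X;B^n)\lesssim1+f(1/n)\big(n+\sqrt n\operatorname{tr}\hat H\bar\rho\big).\tag{11}$$
Under (1), inequality (4) gives $\operatorname{tr}\hat H\bar\rho\le2\sqrt{2\delta n}$. Let $X$ be the message and key, and apply Fano's inequality. This gives $R(n)\lesssim nf(1/n)$.

### 4.2 Trace distance

Here $\operatorname{tr}\hat H\bar\rho$ need not be small, so we first modify the code. Let $V$ be a Stinespring isometry for $\mathcal W$. The operator $J=T_nV-VH=(1-VV^\dagger)T_nV$ satisfies $V^\dagger J=0$ and $\|J\|\le2$. Thus $\hat T_nV^{\otimes n}-V^{\otimes n}\hat H$ is a sum of $n$ operators with orthogonal ranges, and has norm at most $2\sqrt n$.

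For a constant $\kappa>0$, define the spectral projections
$$Q=\mathbf 1\{\hat T_n\le\kappa\sqrt n\},\qquad P=\mathbf 1\{\hat H>2\kappa\sqrt n\},$$
and let $Y=QV^{\otimes n}P$. As in the Davis–Kahan argument,
$$Y=\int_0^\infty e^{s\hat T_n}(Y\hat H-\hat T_nY)e^{-s\hat H}\,ds .$$
The integrand has norm at most $2\sqrt n\,e^{-s\kappa\sqrt n}$, so $\|Y\|\le2/\kappa$.

By Chebyshev's inequality, the outcome $1-Q$ has probability at most $4/\kappa^2$ in the state $\omega^{\otimes n}$. Under the code it therefore has probability at most $\delta+4/\kappa^2$. Let $\psi$ purify $\bar\rho$, and put $\beta=\|P\psi\|$. Inserting $1=(1-Q)+Q$,
$$\beta^2=\langle V^{\otimes n}P\psi,V^{\otimes n}\psi\rangle\le\beta\sqrt{\delta+4/\kappa^2}+2\beta/\kappa .$$
Since $\delta<1-\varepsilon$, we can fix $\kappa$ so that $\sqrt{1-\varepsilon}-\beta\ge c>0$.

Replace each codeword $\rho$ by $(1-P)\rho(1-P)+\operatorname{tr}(P\rho)\rho_0^{\otimes n}$. Every new codeword has $\hat H$-expectation at most $2\kappa\sqrt n$.

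Let $0\le\Gamma_X\le1$ be the correct-decoding operator for the original codeword $\rho_X$, pulled back to $A^{\otimes n}$. The seminorm $O\mapsto(\mathbb E\operatorname{tr}\Gamma_XO\rho_XO^\dagger)^{1/2}$ is at least $\sqrt{1-\varepsilon}$ at $O=1$ and at most $\beta$ at $O=P$. So the new code succeeds with probability at least $c^2$. Fano's inequality and (11) give $c^2\log M\lesssim nf(1/n)$. ∎

## 5. Proof of Theorem 3

**(a)** Let $T$ be a radiometer, and put $H=\mathcal W^\dagger(T)\ge0$. Every state supported on $\ker H$ has output $\sigma$. By gentle measurement, any $\rho$ is within trace distance $O(\sqrt{\operatorname{tr}H\rho})$ of such a state. Also $\Lambda$ vanishes on $\ker H$. Hence
$$\|\mathcal N(\rho)-\sigma\|_1^2\le C\operatorname{tr}H\rho,\qquad\Lambda\le CH.\tag{12}$$
Apply Lemma 6 with $G=CH$ if $\Lambda=0$, and with $G=C(\log n)H$ otherwise. By (4) and Fano's inequality, $R(n)=O(\sqrt n)$ or $O(\sqrt n\log n)$ respectively. These bounds match (8).

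Conversely, suppose $\gamma=\frac12$. Replace $\mathcal N$ by its equal mixture with the completely depolarizing channel, and call the new function $\tilde f$. By (8) and data processing, $\sqrt t\lesssim\tilde f(t)\le f(t)$. All outputs are now invertible, so Theorem 1 gives $\tilde f(t)\asymp\sqrt t$. Apply Lemma 9 to the new channel, and let $T$ be a limit point of the $T_n$. In the limit, (9) gives
$$\|\mathcal N(\rho)-\sigma\|_1^2\le C\operatorname{tr}T\mathcal W(\rho)\quad\text{for all }\rho .$$
So $T$ is a radiometer.

**(b)** The formula is an analogue of the capacity per unit cost [17]. Apply Theorem 5 on $\operatorname{supp}\sigma$, using (12). It gives $a(\rho)\le C\operatorname{tr}Tv(\rho)$, so $L<\infty$.

*Converse.* Both $a$ and $v$ are additive under tensor products. Hence $\mathbb E\,a(\rho_X)\le L\|\mathbb E\,v(\rho_X)\|_\omega$ when $X$ has rational probabilities, and by continuity for every finite $X$. A code therefore satisfies
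$$(1-\varepsilon)\log M-\log2\le I(X;B^n)\le L\|v(\bar\rho)\|_\omega .$$
By (4) and convexity, $D(\omega+v(\bar\rho)/n\,\|\,\omega)\le\delta/n$. So $\|v(\bar\rho)\|_\omega\le(1+o(1))\sqrt{2\delta n}$.

*Achievability.* Fix $\rho$ on $A^{\otimes m}$ with $v=v(\rho)\ne0$. We scatter its systems so that their correlations are hidden from the warden. Take a block of $m$ groups, each with $r$ channel uses. With probability $1-\alpha$, stay silent. Otherwise apply a uniformly random cyclic shift to the systems of $\rho$. Send the $j$-th system at an independent uniform position in group $j$, and send $\rho_0$ elsewhere. Use all these choices as the label. The value of this block ensemble is $\alpha a(\rho)-O(\alpha^2)$.

To compute its cost, expand the warden's output for the cyclic average of $\rho$, as in (5), in the form $\sum_SY_S\otimes\omega^{\otimes S^c}$. Each $Y_S$ has zero partial trace at every site of $S$, and $Y_{\{j\}}=v/m$. The definition of the Kubo–Mori inner product gives
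$$\langle Y\otimes\omega'',Y'\rangle_{\omega'\otimes\omega''}=\langle Y,\operatorname{tr}_2Y'\rangle_{\omega'}.$$
So terms placed on different sets of sites are orthogonal, and extra factors of $\omega$ do not change norms. Random placement replaces the term $Y_S$ by the average of $r^{|S|}$ orthogonal copies. The cost is therefore
$$\frac{\alpha^2}2\sum_{S\ne\emptyset}r^{-|S|}\|Y_S\|^2_{\omega^{\otimes S}}+O(\alpha^3)=\frac{\alpha^2}{2mr}\big(\|v\|_\omega^2+O(1/r)\big)+O(\alpha^3).$$
Apply Lemma 7 to $\lfloor n/(mr)\rfloor$ uses of the block channel. This gives
$$\liminf_{n\to\infty}\frac{R(n)}{\sqrt{2\delta n}}\ge\frac{a(\rho)}{\sqrt{\|v\|_\omega^2+O(1/r)}}.$$
Let $r\to\infty$ and optimize over $\rho$. Both halves of the argument preserve product states, which gives the statement for $L^{\rm prod}$.

**(c)** Let $\chi$ denote the Holevo capacity. By Hastings' theorem [18], some channel $\Phi$ on a space $A'$ has $\chi(\Phi\otimes\Phi)>2\chi(\Phi)$. Every channel satisfies $\chi(\Phi)=\min_\sigma\max_\rho D(\Phi(\rho)\|\sigma)$ [19]. Let $\sigma$ attain this minimum for $\Phi$.

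Take $A=\mathbb C|0\rangle\oplus A'$ and $\rho_0=|0\rangle\langle0|$. The channel first measures which summand the input lies in. The receiver gets $\sigma$ in the first case, and the output of $\Phi$ in the second. The warden gets the outcome through a binary symmetric channel with crossover probability $\frac14$. A radiometer exists and $\Lambda=0$, so (b) applies.

Here $v(\rho)=N(\rho)v_1$, where $v_1\ne0$ is fixed and $N(\rho)$ is the expected number of systems found in $A'$. For product states, convexity gives $a(\rho)\le N(\rho)\chi(\Phi)$. On the other hand, some state on $A'\otimes A'$ has $a(\rho)\ge\chi(\Phi\otimes\Phi)$. Thus
$$L\ge\frac{\chi(\Phi\otimes\Phi)}{2\|v_1\|_\omega}>\frac{\chi(\Phi)}{\|v_1\|_\omega}\ge L^{\rm prod}.\qquad∎$$

## 6. Proof of Theorem 4

In both constructions the channel produces a bit $V$. The receiver sees a bit $B$ with
$$\Pr(B=1\mid V)=V/2+(1-b)/4 .$$
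When $u=\Pr(V=1)$ is small, $I(V;B)\asymp u\log^b\frac1u$.

**(a)** The construction is modelled on Sturm's examples of ill-conditioned matrix inequalities [20]. Write $\gamma=1-p/(2q)$ with integers $1\le p\le q$. Let $A$ have basis $|0\rangle,\dots,|q\rangle$, and let $\rho_0=|0\rangle\langle0|$. Put
$$H_i=|i\rangle\langle i|-\tfrac12\big(|i-1\rangle\langle i+1|+|i+1\rangle\langle i-1|\big)\quad(1\le i<q),\qquad H_q=|q\rangle\langle q|.$$
The bit $V$ is the outcome of measuring $|p\rangle\langle p|$. The warden sees $(i,\pm)$ with probability $(1\pm\frac12\operatorname{tr}H_i\rho)/(2q)$.

These are marginals of one channel. A fair coin decides whether to measure $V$ for the receiver, or $\{(1\pm H_i)/2\}$ with uniform $i$ for the warden. The other party gets noise: a Bernoulli$((1-b)/2)$ bit for the receiver, or a uniform symbol for the warden. The cost of an ensemble is $\asymp\max_i|\operatorname{tr}H_i\bar\rho|^2$.

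*Upper bound.* Suppose $|\operatorname{tr}H_i\bar\rho|\le\eta$ for all $i$, where $0<\eta\le1$. Put $y_i=\langle i|\bar\rho|i\rangle+\eta$. Then $y_0\le2$ and $y_q\le2\eta$. For $0<i<q$, positivity of $\bar\rho$ gives
$$y_i\le2\eta+\sqrt{y_{i-1}y_{i+1}}\le3\sqrt{y_{i-1}y_{i+1}}.$$
So $\log y_i+i^2\log3$ is convex in $i$, and hence $y_i\lesssim\eta^{i/q}$. Letting $\eta\to0$ shows that only $\rho_0$ is mapped to $\omega$. Taking $i=p$ and using data processing gives $f(t)\lesssim t^{p/(2q)}\log^b\frac1t$.

*Lower bound.* For small $x>0$, take the state with entries
$$\langle i|\bar\rho|j\rangle\propto\frac{x^{i+j}}{i+j+1}.$$
Then $\operatorname{tr}H_i\bar\rho=0$ for $i<q$, and the cost is $\asymp x^{4q}$. The Hilbert matrix is positive definite, so $\bar\rho\ge cx^{2p}|p\rangle\langle p|$. Thus $\bar\rho$ is the average of an ensemble that contains $|p\rangle$ with probability $cx^{2p}$. Its value is at least
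$$cx^{2p}\,D\big(\mathcal N(|p\rangle\langle p|)\,\|\,\mathcal N(\bar\rho)\big)\gtrsim x^{2p}\log^b\tfrac1x .$$
Hence $f(t)\asymp t^{p/(2q)}\log^b\frac1t$, and Theorems 1 and 2 apply. The qutrit is the case $(p,q)=(1,2)$.

**(b)** Write $\gamma=1-p/(2q)$ with $1\le p<2q$. Take binary inputs $x_0,\dots,x_q$, with silent symbol $0$. Let $g_0,\dots,g_q$ be the multilinear polynomials
$$x_1-x_0,\qquad x_{k+1}-x_0x_k\quad(1\le k<q),\qquad x_q .$$
The warden sees $(i,\pm)$ with probability $(1\pm\frac12g_i(x))/(2q+2)$. Let $V=x_p$ if $p\le q$, and $V=x_{p-q}x_q$ otherwise.

For independent inputs with means $\pi_k$, the cost is $\asymp\eta^2$, where $\eta=\max_i|g_i(\pi)|$. By induction, $\pi_k=\pi_0^k+O(\eta)$ for $k\ge1$. Since $\pi_q\le\eta$, it follows that $\pi_k\lesssim\eta^{k/q}$, and so $\Pr(V=1)\lesssim\eta^{p/q}$. The choice $\pi_k=\pi_0^k$ for $k\ge1$ attains this order.

With all weights equal to $1$, we have $I_w\le I(V;B)$, with equality when the labels are the inputs. So $f_w(t)\asymp t^{p/(2q)}\log^b\frac1t$, and Theorem 1 applies. ∎

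Two senders already exceed the order $n^{2/3}$ suggested in [6]. Use the polynomials $x_1-x_2$ and $x_1x_2$, with $V=x_1$ and $b=0$. Then $\pi_1^2=\pi_1(\pi_1-\pi_2)+\pi_1\pi_2\le2\eta$, and $\pi_1=\pi_2$ attains this order. The optimum is $\Theta(n^{3/4})$.

## 7. Two consequences for multiple access

**Corollary 10 (entangled codewords).** Let $K$ be arbitrary, with independent keys. Suppose that $\rho_0$ is pure and that
$$1-\operatorname{tr}\rho_0\rho\le C\|\mathcal W(\rho)-\omega\|_1$$
for all product states $\rho$ on $A_1\otimes\dots\otimes A_K$. Then every code has $\sum_k\log M_k=O(\sqrt n\log n)$. If $\Lambda=0$, the bound is $O(\sqrt n)$.

The hypothesis is the quantum form of the non-degeneracy assumptions in [6].

*Proof.* We have $\|\mathcal N(\rho)-\sigma\|_1^2\le4(1-\operatorname{tr}\rho_0\rho)$ and $\Lambda\le1-\rho_0$. So Lemma 6 applies with $G=(4+\log n)(1-\rho_0)$, or with $G=4(1-\rho_0)$ if $\Lambda=0$. Each $\bar\rho_j$ is a product across senders. The hypothesis, (4) and Fano's inequality finish the proof. ∎

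**Corollary 11 (common key).** In the common-key model, let $\omega$ be invertible. Let $L_w$ be the least constant with $I_w\le L_w\|\mathcal W(\bar\rho)-\omega\|_\omega$ for all ensembles. If $0<L_w<\infty$, then case 2 of Theorem 1 holds with $(\gamma,b,c)=(\frac12,0,\sqrt2L_w)$.

*Proof.* The quadratic expansion of the cost gives $f_w(t)\le(1+o(1))L_w\sqrt{2t}$. For the reverse bound, let $U$ select a given ensemble with probability $\alpha$, and silence otherwise. This multiplies both $I_w$ and $\mathcal W(\bar\rho)-\omega$ by $\alpha$. Mixing through $U$ also shows that $f_w$ is concave, so $F_w=f_w$. ∎

For a classical channel, $L_w$ is finite if $\Lambda=0$ and $\omega$ is not a mixture of the warden's outputs for non-silent input tuples. Indeed, in that case
$$I_w\lesssim\Pr(\text{some sender is active})\lesssim\|\mathcal W(\bar\rho)-\omega\|_\omega .$$

A common key can change the order of growth. Let the warden see $x_1$ and $x_2$ through binary symmetric channels with crossover probability $\frac14$. Let the receiver see $V=x_1x_2$ as in Section 6, with $b=0$. With independent keys, $I_w\lesssim\pi_1\pi_2$, which is at most a constant times the cost. Lemma 7 then allows only $O(1)$ bits. With a common key, Corollary 11 gives $\Theta(\sqrt n)$.

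**What is not settled.** Key length is unrestricted throughout, whereas [3, 5, 6] also determine the key required in their settings. The constant $L$ in Theorem 3 is a supremum over block lengths, and part (c) shows that product states do not attain it in general. For several senders with entangled codewords we prove Corollary 10, but not a full classification.
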